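\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dqc}{\mathsf{D}_{\mathrm{qc}}}
\newcommand{\Dcoh}{\mathsf{D}^b_{\mathrm{coh}}}
\newcommand{\smashing}{\mathbb{S}}
\newcommand{\SHom}{\mathcal{H}om}
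\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tho}{Tho}
\DeclareMathOperator{\diag}{diag}

\title[The telescope conjecture for noetherian stacks]
{The telescope conjecture for arbitrary noetherian algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the smashing tensor ideals of the derived category of every
noetherian algebraic stack, with no generation hypothesis, and show that
they need not be generated by perfect complexes. We also determine when
supports classify all localizing tensor ideals, and prove that the Thomason
condition follows from compact generation.
\end{abstract}
\maketitle

\section*{Introduction}
The telescope conjecture for a triangulated category predicts that the
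Bousfield localizations which commute with coproducts are determined by
small objects. It came to algebraic geometry from stable homotopy theory
through the work of Hopkins \cite{Hop87} and Neeman \cite{Nee92}. We first
describe what is known for schemes and stacks.

Let $X$ be a quasi-compact and quasi-separated algebraic stack. Write
$\smashing(X)$ for the collection of smashing tensor ideals of its unbounded
derived category $\Dqc(X)$ (see \S\ref{S:ideals}). Write $\Tho(X)$ for the
set of \emph{Thomason} subsets of $|X|$, that is, unions of closed
constructible subsets. For a complex $M$ and a subcategory $\cS$ of
$\Dqc(X)$, put
\[
\Supp(M)=\{x\in|X| : \mathsf{L}x^*M\neq 0\},\qquad
\sigma_X(\cS)=\bigcup_{M\in\cS}\Supp(M).
\]
In the other direction, for $W\in\Tho(X)$ let $\D_W(X)$ be the localizing
subcategory generated by the complexes that vanish outside some closed
constructible subset of $|X|$ contained in $W$.

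For a noetherian scheme $X$, the tensor telescope conjecture is a theorem
\cite{Nee92,AJS04,BF11}. In view of Thomason's classification of thick
tensor ideals \cite{Tho97}, it can be expressed in two ways:
\begin{itemize}
\item (\emph{classification}) $\sigma_X$ is a bijection from $\smashing(X)$
  to $\Tho(X)$;
\item (\emph{generation}) every smashing tensor ideal is generated by
  perfect complexes.
\end{itemize}
Antieau \cite{Ant14} treated certain Deligne--Mumford stacks. Hall and Rydh
\cite[Thm.~B]{HR17b} then proved both statements for the noetherian stacks
that satisfy the \emph{Thomason condition}: $\Dqc(X)$ is compactly
generated, and each closed constructible subset is the support of a perfect
complex. Theirs is the most general earlier result of this kind that we know
of.

The Thomason condition excludes many stacks. Call $X$ \emph{poorly
stabilized} if the stabilizer of some geometric point of positive
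characteristic contains $\Ga$. An example is $B\mathrm{GL}_2$ over $\Z$ or
over $\F_p$. The derived category of such a stack is never compactly
generated, and it may have no non-zero compact object \cite{HNR19}. We show
that the classification holds regardless. For group actions this reads as
follows.

\begin{maintheorem}\label{main:equivariant}
Let $G$ be a group scheme of finite type over a field $k$, acting on a
$k$-scheme $V$ of finite type. Then supports give a bijection between the
smashing tensor ideals of $\Dqc([V/G])$ and the $G$-invariant subsets of
$|V|$ that are stable under specialization.
\end{maintheorem}

In \cite[Thm.~A]{HR17b}, the variety $V$ is quasi-projective, the group $G$
is affine, and in positive characteristic $G$ is linearly reductive.
Theorem~\ref{main:equivariant} is a special case of our main result.

\begin{maintheorem}\label{main:smashing}
Let $X$ be a quasi-compact and quasi-separated algebraic stack.
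\begin{enumerate}
\item The localization functor $L$ of every smashing tensor ideal of
  $\Dqc(X)$ is isomorphic to $L(\Orb_X)\otimes-$.
\item If $X$ is noetherian, then $\sigma_X$ and $W\mapsto\D_W(X)$ are
  mutually inverse bijections
  \[
  \smashing(X)\;\rightleftarrows\;\Tho(X).
  \]
  The same holds whenever there is a faithfully flat, finitely presented
  morphism $\Spec R\to X$ such that $\D(R)$ satisfies the telescope
  conjecture.
\item If $\Dqc(X)$ is compactly generated, then $X$ satisfies the Thomason
  condition. Hence, for noetherian $X$, every smashing tensor ideal is
  generated by compact objects if and only if $\Dqc(X)$ is.
\end{enumerate}
\end{maintheorem}

Nothing is assumed about the stabilizers, the characteristic, the
separatedness of the diagonal or, in (1) and (2), the supply of perfect
complexes. By (3), compact generation can also replace the Thomason condition
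in the descriptions of thick tensor ideals and of the Balmer spectrum in
\cite[Thms.~B and~C]{HR17b}.

When compact objects are lacking, the natural form of the generation
statement uses the dualizable objects, which are the perfect complexes;
compare the general formulation in \cite{Lia26}. In this form it holds on
regular stacks, for instance (Corollary~\ref{C:generators}). One would like
it to hold on all noetherian stacks, but it does not.

\begin{maintheorem}\label{main:counterexample}
There is a reduced algebraic stack $X$, flat and of finite presentation over
$\Z$ and with affine stabilizers, and a closed subset $Z\subseteq|X|$, such
that the smashing tensor ideal $\D_Z(X)$ is not generated by perfect
complexes, even as a localizing tensor ideal. No perfect complex on $X$ has
support~$Z$.
\end{maintheorem}

Thus, for general noetherian stacks, the classification is true and the
generation statement is false. The example has mixed characteristic and
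non-separated diagonal. We do not decide whether there is one over a field,
or one with separated diagonal.

For noetherian schemes, even the localizing tensor ideals are classified by
supports \cite{Nee92,AJS04}. The same is known for actions of diagonalizable
groups on noetherian affine schemes \cite{DS13} and, by recent work of Lank,
for noetherian algebraic spaces \cite{Lan26}. With the help of
Theorem~\ref{main:smashing} we find the exact range of this stronger
classification.

\begin{maintheorem}\label{main:localizing}
Let $X$ be a noetherian algebraic stack. Then $\sigma_X$ is a bijection from
the localizing tensor ideals of $\Dqc(X)$ to the subsets of $|X|$ if and only
if $X$ is not poorly stabilized.
\end{maintheorem}

The main step in Theorem~\ref{main:smashing} is (1). Given (1), part (2)
follows by the method of Hall and Rydh, which is to pull back the idempotents
of Balmer--Favi and descend Thomason subsets. Statement (1) is known for
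categories generated by dualizable objects \cite{HPS97,BF11} and for locally
rigid categories \cite{Ram24,LZ26}. But the derived category of a poorly
stabilized stack need not even be dualizable \cite{Ste25}. We use instead the
trace-class morphisms that underlie the theory of rigidity \cite{CS22,Ram24},
and observe that it is enough to have them for a single object, the direct
image of the structure sheaf of an affine presentation.

The proof of (3) combines J.~Smith's idempotents from chromatic homotopy
theory \cite[App.~C]{Rav92} with a connectedness argument of the kind used by
Sanders \cite{San25}. For Theorem~\ref{main:counterexample}, we show that a
pole of an automorphism of order $2$ forces all perfect complexes to have even
weights in characteristic $2$. In characteristic $0$ this leaves too few
representations of $\mathrm{GL}_2$ to cut out the origin of $\A^2$.

\subsection*{Assumptions and conventions}
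Algebraic stacks are as in \cite{Stacks}. All of ours are quasi-compact and
quasi-separated. Thus $|X|$ is a spectral space, and its constructible
topology is compact and Hausdorff (see \cite[\S5]{HR17b}). Tensor products,
pullbacks and direct images are derived. We use the following facts freely.
\begin{itemize}
\item The category $\Dqc(X)$ is well generated \cite[Thm.~B.1]{HNR19}. So it
  has an internal Hom, written $\SHom$, and the localizing tensor ideal
  $\langle\mathcal{C}\rangle_\otimes$ generated by a set $\mathcal{C}$ is a
  Bousfield subcategory \cite[\S1.3]{HR17b}.
\item If $f$ is representable, then $f_*$ has finite cohomological dimension,
  preserves coproducts, and satisfies the projection formula and
  tor-independent base change \cite[Thm.~2.6, Cors.~4.12, 4.13]{HR17a}.
\item If $f$ is faithfully flat, then $f^*$ is conservative. If
  $f\colon U\to X$ has affine source, then $f_*$ is conservative, because
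  $\Hom(\Orb_X,f_*E[n])=H^n(E)$.
\end{itemize}

\section{Tensor ideals and idempotents}\label{S:ideals}
This section collects two formal lemmas. Let $\mathcal{T}$ be a closed tensor
triangulated category with coproducts and unit $1$.

\subsection{Idempotents}
A localizing subcategory $\cS\subseteq\mathcal{T}$ is \emph{Bousfield} if each
object $M$ lies in a triangle $\Gamma M\to M\to LM$ with $\Gamma M\in\cS$ and
$LM$ in the right orthogonal $\cS^\perp$. Then $\Gamma$ and $L$ are
triangulated functors and $\cS^\perp=\ker\Gamma$. It is \emph{smashing} if in
addition $\cS^\perp$ is localizing or, equivalently, $\Gamma$ preserves
coproducts \cite[Prop.~5.5.1]{Kra10}. A \emph{smashing tensor ideal} is a
smashing subcategory with $\cS\otimes\mathcal{T}\subseteq\cS$. As in
\cite{HR17b}, we do not require $\cS^\perp$ to be a tensor ideal.

A triangle $e\to1\to\ell$ is \emph{idempotent} if $e\otimes\ell=0$
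\cite[\S3]{BF11}. Tensor triangulated functors preserve idempotent triangles.
The following is standard.

\begin{lemma}\label{L:idempotent}\leavevmode
\begin{enumerate}
\item If $e\to1\to\ell$ is idempotent, then $\ker(\ell\otimes-)$ is a smashing
  tensor ideal with $\Gamma\simeq e\otimes-$ and $L\simeq\ell\otimes-$.
\item Let $\cS$ be a Bousfield tensor ideal such that $M\otimes L1=0$ for all
  $M\in\cS$. Then $\Gamma1\to1\to L1$ is idempotent and
  $\cS=\ker(L1\otimes-)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the kernel $\mathcal{K}$ is a localizing tensor ideal containing every
$e\otimes M$. Let $K\to\ell\otimes M$ be a morphism with $K\in\mathcal{K}$. Its
composite with the isomorphism $\ell\otimes M\to\ell\otimes\ell\otimes M$
factors through $\ell\otimes K=0$. Hence $\ell\otimes M\in\mathcal{K}^\perp$,
and $e\otimes M\to M\to\ell\otimes M$ is the localization triangle.

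For (2), we have $\Gamma1\otimes L1=0$ because $\Gamma1\in\cS$. If
$L1\otimes M=0$, then $M\simeq\Gamma1\otimes M$ lies in $\cS$.
\end{proof}

\subsection{Trace-class morphisms}
A morphism $\phi\colon M\to A$ is \emph{trace-class} if there are an object
$M'$ and morphisms $\eta\colon1\to A\otimes M'$ and
$\varepsilon\colon M'\otimes M\to1$ with
$\phi=(A\otimes\varepsilon)\circ(\eta\otimes M)$. Tensor functors preserve
trace-class morphisms.

\begin{lemma}\label{L:trace}
Let $\cS$ be a Bousfield tensor ideal and let $N\in\cS^\perp$. If
$\phi\colon M\to A$ is trace-class, then $\Gamma(\phi\otimes N)=0$.
\end{lemma}
\begin{proof}
Put $N'=\SHom(M',N)$. Since $\cS$ is a tensor ideal, $N'\in\cS^\perp$. Let
$\alpha\colon M\otimes N\to N'$ be adjoint to $\varepsilon\otimes N$. Then
$\phi\otimes N$ is the composite
\[
M\otimes N\xrightarrow{\alpha}N'\xrightarrow{\eta\otimes N'}
A\otimes M'\otimes N'\xrightarrow{A\otimes\mathrm{ev}}A\otimes N,
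\]
and $\Gamma N'=0$.
\end{proof}

\section{Idempotency results}\label{S:idempotency}
We now show that every smashing tensor ideal on an algebraic stack comes from
an idempotent triangle. The first step is to approximate by objects of
$\Dcoh(X)$, the bounded complexes with coherent cohomology.

\begin{lemma}\label{L:approx}
Let $X$ be a noetherian algebraic stack and let $A\in\Dqc^b(X)$. Suppose that
each $\cH^n(A)$ is a countable union of coherent subsheaves. Then $A$ is the
homotopy colimit of a sequence $M_0\to M_1\to\cdots$ in $\Dcoh(X)$.
\end{lemma}
\begin{proof}
Every quasi-coherent sheaf on $X$ is the filtered union of its coherent
subsheaves \cite[Prop.~15.4]{LMB}. Also, if $M\in\Dcoh(X)$, then $\Ext^n(M,-)$
commutes with filtered colimits of quasi-coherent sheaves. Indeed, this holds
for the sheaves $\mathcal{E}xt^q(M,-)$ and for cohomology
\cite[Lem.~1.2]{HR17a}, and the local-to-global spectral sequence applies.

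We claim that for any $E\in\Dqc^b(X)$ and coherent subsheaves
$F^n\subseteq\cH^n(E)$, there is a morphism $M\to E$ with $M\in\Dcoh(X)$ whose
image on $\cH^n$ contains $F^n$ for all $n$. We use induction on the number of
non-zero cohomology sheaves. Let $H=\cH^a(E)$ be the lowest one, and let
$M'\to\tau^{>a}E$ be given by induction. The composite
$M'\to\tau^{>a}E\to H[1-a]$ factors through $G[1-a]$ for some coherent $G$ with
$F^a\subseteq G\subseteq H$. Form the triangle $G[-a]\to M\to M'\to G[1-a]$. It
maps to the triangle $H[-a]\to E\to\tau^{>a}E\to H[1-a]$, and the resulting
$M\to E$ proves the claim.

Now write $\cH^n(A)=\bigcup_{i\geq1}F^n_i$ with $F^n_i$ coherent, and put
$M_0=0$. Suppose that $M_i\to A$ has been constructed. Applying the claim to
its fiber gives a morphism $K\to M_i$ in $\Dcoh(X)$ such that $K\to M_i\to A$
is zero and $\cH^n(K)\to\cH^n(M_i)\to\cH^n(A)$ is exact for all $n$. Extend
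$M_i\to A$ to the cone $C$ of $K\to M_i$. The claim also gives $M\to A$ whose
images contain the $F^n_{i+1}$. Put $M_{i+1}=C\oplus M$. By construction
$\varinjlim_i\cH^n(M_i)\to\cH^n(A)$ is bijective for all $n$.
\end{proof}

\begin{proposition}\label{P:presentation}
Let $X$ be an algebraic stack. There is a smooth surjection $f\colon U\to X$
from an affine scheme such that $A=f_*\Orb_U$ is the homotopy colimit of a
sequence $(M_i)$ for which all the morphisms $M_i\to A$ are trace-class.
\end{proposition}
\begin{proof}
First let $X$ be noetherian and let $f$ be any smooth surjection from an affine
scheme. Let $V=\Spec B\to X$ be smooth and put $Y=U\times_XV$. This is a
quasi-separated algebraic space, flat and of finite type over $B$, and
$A|_V=\mathsf{R}\Gamma(Y,\Orb_Y)$. An \'etale hypercover of $Y$ by affine
schemes represents $A|_V$ by a complex whose terms are $B$-algebras of finite
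type. So its cohomology modules are countably generated. Taking $V=U$, we see
that countably many coherent subsheaves exhaust each $\cH^n(A)$. Thus
Lemma~\ref{L:approx} applies to $A$.

It remains to see that every morphism $\phi\colon M\to A$ with $M\in\Dcoh(X)$
is trace-class. Let $M'=\mathsf{R}\SHom_{\Orb_X}(M,\Orb_X)$ be the derived sheaf
Hom, which has coherent cohomology, and let $\varepsilon$ be evaluation. We
claim that
\begin{equation}\label{E:dual}
A\otimes M'\to\mathsf{R}\SHom_{\Orb_X}(M,A)
\end{equation}
is an isomorphism. This may be checked on $V$. For each $B$-module $N$, the
complex $A|_V\otimes_BN=\mathsf{R}\Gamma(Y,\Orb_Y\otimes_BN)$ has cohomology in
a fixed interval $[0,d]$. So $A|_V$ is represented by a bounded complex $F$ of
flat modules. Represent $M|_V$ by a bounded above complex $P$ of finite free
modules. Then $F\otimes_B\Hom_B(P,B)\to\Hom_B(P,F)$ is an isomorphism of
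complexes, which proves the claim. Under \eqref{E:dual}, the morphism $\phi$
corresponds to the required $\eta\colon\Orb_X\to A\otimes M'$.

In general, there is an affine morphism $g\colon X\to X_0$ with $X_0$ of finite
presentation over $\Z$, by the main theorem of \cite{Ryd23}. Choose
$f_0\colon U_0\to X_0$ as above and let $f\colon U\to X$ be its base change.
Then $U$ is affine, and $A=g^*(f_0)_*\Orb_{U_0}$ since $f_0$ is flat. The
functor $g^*$ preserves homotopy colimits and trace-class morphisms.
\end{proof}

\begin{theorem}\label{T:idempotent}
Let $X$ be an algebraic stack and let $\cS\in\smashing(X)$. Put
$e=\Gamma\Orb_X$ and $\ell=L\Orb_X$. Then $e\to\Orb_X\to\ell$ is idempotent,
$\cS=\ker(\ell\otimes-)$, and $L\simeq\ell\otimes-$.
\end{theorem}
\begin{proof}
Take $f$, $A$ and $M_i$ from Proposition~\ref{P:presentation}. Since $\Gamma$
preserves coproducts, $\Gamma(A\otimes\ell)$ is the homotopy colimit of the
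$\Gamma(M_i\otimes\ell)$. Thus
\[
\cH^n\bigl(\Gamma(A\otimes\ell)\bigr)
=\varinjlim_i\cH^n\bigl(\Gamma(M_i\otimes\ell)\bigr).
\]
By Lemma~\ref{L:trace}, each term maps to the colimit by zero. Hence
$\Gamma(A\otimes\ell)=0$, that is, $A\otimes\ell\in\cS^\perp$.

As $\cS^\perp$ is localizing, the complexes $E\in\Dqc(U)$ with
$f_*E\otimes\ell\in\cS^\perp$ form a localizing subcategory. It contains
$\Orb_U$ and $U$ is affine, so it is all of $\Dqc(U)$. Take $E=f^*M$ with
$M\in\cS$. We find that
\[
f_*f^*(M\otimes\ell)\simeq A\otimes M\otimes\ell\simeq f_*E\otimes\ell
\]
lies in both $\cS$ and $\cS^\perp$, and so is zero. Since $f_*$ and $f^*$ are
conservative, $M\otimes\ell=0$. Now apply Lemma~\ref{L:idempotent}.
\end{proof}

\section{The classification of smashing tensor ideals}\label{S:smashing}
Let $X$ be an algebraic stack. If $\cS\in\smashing(X)$ has idempotent triangle
$e\to\Orb_X\to\ell$, then $M\simeq e\otimes M$ for all $M\in\cS$. Hence
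$\cS=\langle e\rangle_\otimes$ and $\sigma_X(\cS)=\Supp(e)$.

Let $Z\subseteq|X|$ be closed and constructible, and let $j$ be the inclusion
of its complement. By the projection formula, the triangle
$e_Z\to\Orb_X\to j_*\Orb$ is idempotent and its smashing tensor ideal is
$\ker j^*=\D_Z(X)$. Base change shows that $\Supp(e_Z)=Z$. For $W\in\Tho(X)$ we
get $\D_W(X)=\langle e_Z: Z\subseteq W\rangle_\otimes$. This is a Bousfield
tensor ideal, and its right orthogonal $\bigcap_{Z\subseteq W}\D_Z(X)^\perp$ is
localizing. Therefore
\begin{equation}\label{E:section}
\D_W(X)\in\smashing(X)\quad\text{and}\quad\sigma_X(\D_W(X))=W.
\end{equation}

\begin{theorem}\label{T:classification}
Let $f\colon U=\Spec R\to X$ be faithfully flat and of finite presentation.
Suppose that every smashing subcategory of $\D(R)$ is generated by perfect
complexes. Then $\sigma_X\colon\smashing(X)\to\Tho(X)$ is a bijection, with
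inverse $W\mapsto\D_W(X)$.
\end{theorem}
\begin{proof}
Thick subcategories of perfect complexes over $R$ correspond, via supports, to
Thomason subsets \cite[Thm.~3.15]{Tho97}. So by the hypothesis $\sigma_U$ is a
bijection from $\smashing(U)$ to $\Tho(U)$.

Let $\cS\in\smashing(X)$, with idempotent triangle $e\to\Orb_X\to\ell$
(Theorem~\ref{T:idempotent}). The pullback of this triangle defines
$\cS_U=\ker(f^*\ell\otimes-)\in\smashing(U)$, and
\[
\sigma_U(\cS_U)=\Supp(f^*e)=f^{-1}(\sigma_X(\cS)).
\]
A subset of $|X|$ whose preimage under $f$ is Thomason is itself Thomason
\cite[Lem.~5.3]{HR17b}. Hence $\sigma_X(\cS)\in\Tho(X)$. Moreover,
$\sigma_X(\cS)$ determines $\cS_U$. In turn $\cS_U$ determines $\cS$, because
$f^*$ is conservative and so
\begin{equation}\label{E:recover}
\cS=\{M : f^*M\in\cS_U\}.
\end{equation}
Thus $\sigma_X$ is injective, and \eqref{E:section} finishes the proof.
\end{proof}

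The hypothesis on $R$ holds when $R$ is noetherian \cite[Cor.~3.4]{Nee92}. We
record some consequences for later use.

\begin{corollary}\label{C:generators}
Let $X$ be a noetherian algebraic stack.
\begin{enumerate}
\item If $W\in\Tho(X)$, then $\D_W(X)$ consists of the complexes whose
  cohomology sheaves are supported in $W$.
\item If $Z$ is a closed substack, then
  $\D_{|Z|}(X)=\langle\Orb_Z\rangle_\otimes$.
\item If $P$ is perfect, then $\D_{\Supp(P)}(X)=\langle P\rangle_\otimes$.
\end{enumerate}
In particular, every smashing tensor ideal is generated, as a localizing tensor
ideal, by coherent sheaves. If $X$ is regular, these are perfect.
\end{corollary}
\begin{proof}
Part (1) holds for affine $X$ \cite[Thms.~2.8 and~3.3]{Nee92}, and follows in
general from \eqref{E:recover}.

For (2), we must show that $e_Z\in\langle\Orb_Z\rangle_\otimes$. The complex
$e_Z$ is bounded. As in the proof of Proposition~\ref{P:presentation}, its
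cohomology sheaves are countable increasing unions of coherent sheaves, which
are supported on $|Z|$. Each of those is an iterated extension of
$\Orb_Z$-modules, and an $\Orb_Z$-module $F$ is a retract of $\Orb_Z\otimes F$.

For (3), the right orthogonal of $\langle P\rangle_\otimes$ is
$\ker(P^\vee\otimes-)$, which is localizing. So $\langle P\rangle_\otimes$ is
smashing, with support $\Supp(P)$.
\end{proof}

\section{Compact generation and the Thomason condition}\label{S:thomason}
In this section, $X$ is an algebraic stack such that $\Dqc(X)$ is compactly
generated. Compact objects are perfect, so their supports are closed and
constructible \cite[Lems.~4.4 and~4.8]{HR17a}. Let $\Sigma$ be the set of these
supports.

For $x\colon\Spec k\to X$ we have $x_*k\neq0$. By adjunction, some member of
$\Sigma$ contains $x$. Finitely many members cover $|X|$, since the
constructible topology is compact, and so $|X|\in\Sigma$. The tensor product of
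a compact object with a perfect complex is compact. Hence $\Sigma$ is also the
set of supports of perfect complexes. It is closed under finite unions and
finite intersections.

\begin{lemma}\label{L:separate}
If $x,y\in|X|$ are distinct, then some member of $\Sigma$ contains exactly one
of them.
\end{lemma}
\begin{proof}
If $x$ and $y$ have different characteristics, use the cone of
$p\colon\Orb_X\to\Orb_X$ for a suitable prime $p$. Assume from now on that their
characteristics agree. Let $p$ be this characteristic if it is positive, and
let $p=2$ otherwise.

For a perfect complex $P$ and a point $z$, let $b_z(P)$ be the total dimension
of $H^*(z^*P)$. We first find $P$ with $b_x(P)\neq b_y(P)$. After exchanging $x$
and $y$ if necessary, there is a closed substack that contains $x$ but not $y$.
Let $I$ be its ideal. On a compactly generated category, a homological functor
$H$ to abelian groups that preserves coproducts satisfies
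$H(M)=\varinjlim_{P\to M}H(P)$, where $P$ runs over compact objects
\cite[\S2]{Kra00}. Apply this to $H=H^0(y^*-)$ and $M=I$. We obtain a morphism
$P\to I\to\Orb_X$, with $P$ compact, that is non-zero at $y$ and zero at $x$. Its
cone $C$ has
\[
b_x(C)=b_x(P)+1,\qquad b_y(C)=b_y(P)-1.
\]
So after replacing $P$ by $C$ if necessary, $b_x(P)\neq b_y(P)$.

Next we use the construction of Smith \cite[App.~C]{Rav92}. The function
$\mu(b)=b+\lfloor b/(p-1)\rfloor$ is strictly increasing. Put
$m=\mu(\max(b_x(P),b_y(P)))$ and consider the partition $\lambda$ with parts
$\lambda_i=(p-1)(m+1-i)$ for $1\leq i\leq m$. Let $n=|\lambda|$ and let
$c\in\Z[\mathfrak{S}_n]$ be its Young symmetrizer. Then $c^2=hc$, where $h$ is
the product of the hook lengths. The box in row $i$ and column $(p-1)q-r$, where
$0\leq r\leq p-2$, has hook length $p(m+1-i-q)+r+1$. Thus $p\nmid h$.

Let $V$ be a graded vector space whose even and odd parts both have dimension
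$b$, and let $\mathfrak{S}_n$ act on $V^{\otimes n}$ with the Koszul signs. In
characteristic zero, the hook theorem \cite{BR87} says that
$cV^{\otimes n}\neq0$ if and only if $\lambda_{b+1}\leq b$, that is,
$m\leq\mu(b)$. The same holds over every field in which $h\neq0$, since $c/h$ is
an idempotent defined over $\Z[1/h]$ and so has constant rank.

Finally, let $Q$ be the cone of the endomorphism $h-c$ of
$(P\oplus P[1])^{\otimes n}$, and let $z\in\{x,y\}$. Then $z^*Q\neq0$ if and only
if $c$ is non-zero on the fiber at $z$, that is, $m\leq\mu(b_z(P))$. This holds
for exactly one of $x$ and $y$.
\end{proof}

\begin{theorem}\label{T:thomason}
If $\Dqc(X)$ is compactly generated, then every closed constructible subset
$Z\subseteq|X|$ is the support of a compact object.
\end{theorem}
\begin{proof}
In this proof, compactness of sets refers to the constructible topology. Write
$x\preceq y$ if every member of $\Sigma$ that contains $x$ also contains $y$.
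This is a partial order by Lemma~\ref{L:separate}, and it holds whenever
$y\in\overline{\{x\}}$. Both $\preceq$ and specialization are compact subsets of
$|X|\times|X|$, being intersections of sets $\{(x,y): x\notin F\text{ or }y\in F\}$
with $F$ constructible. Put $Z'=|X|\setminus Z$ and
\[
\Omega=\{(x,y)\in Z\times Z' : x\preceq y\}.
\]
Suppose that $\Omega$ is empty. By compactness of $Z'$, each $x\in Z$ then lies
in a member of $\Sigma$ contained in $Z$. By compactness of $Z$, we get
$Z\in\Sigma$.

Now suppose that $\Omega$ is not empty; we derive a contradiction. Order
$\Omega$ by declaring $(x',y')\leq(x,y)$ if $x\preceq x'$ and $y'\preceq y$. By
compactness, every chain has a lower bound. So there is a minimal element
$(x,y)$. If $x\preceq z\preceq y$, then $(z,y)$ or $(x,z)$ lies in $\Omega$, and
hence $z\in\{x,y\}$. In other words, $\{x,y\}$ is the intersection of the
filtered family of constructible sets
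\[
T=F\setminus F',\qquad F,F'\in\Sigma,\quad x\in F,\quad y\notin F'.
\]
Since $\preceq$ is antisymmetric, $x\notin\overline{\{y\}}$. The compact set
$\{(y',x')\in Z'\times Z : x'\in\overline{\{y'\}}\}$ therefore misses
$\{x,y\}^2$, so it misses $T^2$ for one such $T$. Let $V$ be the open complement
of $F'$. The constructible sets $T_1=T\cap Z$ and $T_2=T\cap Z'$ are then both
stable under specialization in $V$, hence closed in $V$.

Let $K$ be compact with support $F$, and put $K_i=e_{T_i}\otimes K|_V$. The
morphism $K_1\oplus K_2\to K|_V$ is an isomorphism, as one checks on the
complements of $T_1$ and $T_2$. So $K_1$ is compact in $\Dqc(V)$, with support
$T_1$. Because $F'$ is the support of a perfect complex, $\D_{F'}(X)$ is
generated by compact objects of $\Dqc(X)$ \cite[Lem.~4.10]{HR17a}. By Thomason's
localization theorem \cite[Thm.~2.1]{Nee96}, the complex $K_1\oplus K_1[1]$
extends to a compact object on $X$. Its support contains $x$ but not $y$, which
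contradicts $x\preceq y$.
\end{proof}

The first two main theorems now follow.

\begin{proof}[Proof of Theorem~\ref{main:smashing}]
Part (1) is Theorem~\ref{T:idempotent}. Part (2) is
Theorem~\ref{T:classification} together with \cite[Cor.~3.4]{Nee92}. The first
assertion of (3) is Theorem~\ref{T:thomason}. It follows from
\cite[Thm.~B]{HR17b} that if $X$ is noetherian and $\Dqc(X)$ is compactly
generated, then every smashing tensor ideal is generated by compact objects. The
converse holds because $\Dqc(X)$ is itself a smashing tensor ideal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:equivariant}]
The stack $[V/G]$ is noetherian. By \cite[Lem.~5.3]{HR17b}, its Thomason subsets
are the subsets of $|V|$ that are stable under specialization and whose two
preimages in $|G\times V|$ agree. Apply Theorem~\ref{main:smashing}(2).
\end{proof}

\section{The classification of localizing tensor ideals}\label{S:localizing}
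All stacks in this section are noetherian. Let $\cP(X)$ be the localizing
subcategory generated by the objects $x_*k$, for all field-valued points
$x\colon\Spec k\to X$. The complex $M\otimes x_*k\simeq x_*x^*M$ is a sum of
shifts of $x_*k$, and it is non-zero exactly when $x\in\Supp(M)$. So $\cP(X)$ is a
tensor ideal. If $g\colon Y\to X$ is representable, then
$g_*\cP(Y)\subseteq\cP(X)$. Borrowing a term from \cite{Lan26}, we call $X$
\emph{point-generated} if $\Orb_X\in\cP(X)$, that is, if $\cP(X)=\Dqc(X)$.

\begin{lemma}\label{L:points}
The map $\sigma_X$ from localizing tensor ideals to subsets of $|X|$ is
bijective if and only if $X$ is point-generated.
\end{lemma}
\begin{proof}
We have $\Supp(x_*k)=\{x\}$. Indeed, $x^*x_*k\neq0$ by adjunction. If $y\neq x$,
then some open substack contains exactly one of the two points, and base change
gives $y^*x_*k=0$. Hence $\sigma_X$ is surjective. If it is injective, then
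$\cP(X)=\Dqc(X)$, as both have support $|X|$. Conversely, if $X$ is
point-generated, then every $M$ lies in the localizing subcategory generated by
the $M\otimes x_*k$. So a localizing tensor ideal $\cS$ is generated by the
$x_*k$ with $x\in\sigma_X(\cS)$.
\end{proof}

\begin{proposition}\label{P:well}
If $X$ is not poorly stabilized, then it is point-generated.
\end{proposition}
\begin{proof}
First let $X=BG$, where $G$ is of finite type over an algebraically closed
field. Let $H$ be a Borel subgroup of the largest smooth connected affine
subgroup of $G$, and let $T\subseteq H$ be a maximal torus. The stack $BT$ is
point-generated, since the trivial representation is a summand of the regular
one. In positive characteristic $H=T$, because $H$ does not contain $\Ga$. In
characteristic zero, the de Rham complex of the affine space $H/T$ is a finite
resolution of $\Orb_{BH}$ by direct images from $BT$. In both cases $BH$ is
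point-generated. By Chevalley's structure theorem, $G/H$ is proper. So the
direct image of $\Orb_{BH}$ is a non-zero perfect complex in $\cP(BG)$.
Corollary~\ref{C:generators}(3) now shows that $BG$ is point-generated.

Next let $X$ be a gerbe over a field $k$. Then $X_{\bar k}$ is of the form just
treated, and $\Orb_X$ is a summand of the direct image $\Orb_X\otimes_k\bar k$ of
its structure sheaf. So $X$ is point-generated.

For general $X$, we show by noetherian induction that
$\D_{|Z|}(X)\subseteq\cP(X)$ for all reduced closed substacks $Z$. By
Corollary~\ref{C:generators}(2), it suffices to prove that $\Orb_Z\in\cP(X)$. Let
$W$ be the set of non-generic points of $Z$. By induction,
$\D_W(X)\subseteq\cP(X)$. A dense open substack of $Z$ is a gerbe over a reduced
scheme \cite[Tag~06RC]{Stacks}. Let $\cG$ be the disjoint union of its generic
fibers. Then $i\colon\cG\to Z$ is a flat monomorphism, so $i^*$ kills the cone of
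$\Orb_Z\to i_*\Orb_\cG$. By Corollary~\ref{C:generators}(1), this cone lies in
$\D_W(X)$. By the previous paragraph, $i_*\Orb_\cG$ lies in $\cP(X)$. Hence so
does $\Orb_Z$.
\end{proof}

The converse rests on a computation with $\Ga$; compare \cite[\S3]{HNR19}.

\begin{lemma}\label{L:Ga}
If $k$ is a field of characteristic $p>0$, then $B_k\Ga$ is not point-generated.
\end{lemma}
\begin{proof}
The category $\cP(B\Ga)$ is generated by the regular representation $k[z]$. So it
is enough to show that $\Ext^*(k[z],k)=0$. These groups may be computed in
$k[z]$-comodules \cite[Thm.~C.1]{HNR19}.

Let $C_n$ be the subcoalgebra spanned by the $z^{jp^n}$ with $0\leq j<p$.
Multiplication gives an isomorphism of coalgebras
$\bigotimes_{n\geq0}C_n\simeq k[z]$. The $C_n$-comodules are the modules over
$k[u]/(u^p)$, where $C_n$ is free of rank one and $k\subseteq C_n$ is its socle.
Hence $\Ext^*_{C_n}(C_n,k)\to\Ext^*_{C_n}(k,k)$ is zero. Put
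$E_n=C_0\otimes\dots\otimes C_{n-1}$. The inclusion $E_n\subseteq E_{n+1}$ is the
tensor product of $E_n$ with $k\subseteq C_n$. By the K\"unneth formula,
$\Ext^*(E_{n+1},k)\to\Ext^*(E_n,k)$ is zero. As $k[z]=\bigcup_nE_n$, the Milnor
exact sequence gives $\Ext^*(k[z],k)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:localizing}]
By Lemma~\ref{L:points} and Proposition~\ref{P:well}, it remains to show that $X$
cannot be both poorly stabilized and point-generated. Suppose that it is. Then
there is a representable morphism $B_k\Ga\to X$ with $k$ of positive
characteristic. Let $f\colon U\to X$ be a smooth surjection from an affine
scheme, and let $h\colon V\to B\Ga$ be its base change.

Since $\Supp(f_*\Orb_U)=|X|$, we have
$\Orb_X\in\cP(X)\subseteq\langle f_*\Orb_U\rangle_\otimes$. Pulling back gives
$\Orb_{B\Ga}\in\langle h_*\Orb_V\rangle_\otimes$. But $V$ is a noetherian
algebraic space, so $h_*\Orb_V\in\cP(B\Ga)$ by Proposition~\ref{P:well}. This
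contradicts Lemma~\ref{L:Ga}.
\end{proof}

\section{The failure of generation by perfect complexes}\label{S:example}
In this final section we construct the stack of
Theorem~\ref{main:counterexample}.

\subsection{The stack}
Write the points of $\A^7_\Z$ as triples $s=(t,v,w)$, where $t$ is a scalar, $v$ is
a column vector of length $2$, and $w$ is a $2\times2$ matrix. Let
$S\subseteq\A^7_\Z$ be the closure, with its reduced structure, of the locus in
$\A^7_\Q$ where
\begin{equation}\label{E:equations}
w^2=2tw,\qquad wv=0.
\end{equation}
Then $S$ is flat over $\Z$ and \eqref{E:equations} holds on $S$. Every solution of
\eqref{E:equations} in a reduced ring that is flat over $\Z$ is a point of $S$. In
particular, $H=\mathrm{GL}_{2,\Z}$ acts on $S$ by $h(t,v,w)=(t,hv,hwh^{-1})$. Let
$C=\Z/2$ act trivially.

On the open subscheme $S^\circ=\{t\neq0\}$, put $\gamma(s)=1-w/t$. Using
\eqref{E:equations}, we find
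\[
\gamma(s)^2=1,\qquad\gamma(s)s=s,\qquad\gamma(hs)=h\gamma(s)h^{-1}.
\]
These identities say that
\[
\pi\colon H\times C\times S^\circ\to H\times S^\circ,\qquad
(h,c,s)\mapsto(h\gamma(s)^c,s),
\]
is a morphism of action groupoids. It is an isomorphism on each of the two copies
of $H\times S^\circ$ in its source.

Let $R$ be the scheme obtained by gluing the two copies of $H\times S$ in
$H\times C\times S$ over $S^\circ$ by means of $\pi$. As a sheaf, $R$ is the
quotient of the groupoid $H\times C\times S$ by the normal subgroupoid formed by
the identities and $\ker\pi$. So $R\rightrightarrows S$ is a smooth groupoid of
finite type. We put
\[
X=[S/R],\qquad Z=\{v=0\}\subseteq|X|.
\]
The stack $X$ is reduced, flat and of finite presentation over $\Z$. Its
stabilizers are closed subgroups of fibers of $H$ or $H\times C$, hence affine.
It contains $X^\circ=[S^\circ/H]$ as an open substack. There is a morphism
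$[S/(H\times C)]\to X$, which over $X^\circ$ is induced by $\pi$.

\subsection{Weights of perfect complexes}
Let $P$ be a perfect complex on $X$. For a $\Z[t,t^{-1}]$-algebra $k$, the point
$v=w=0$ gives a morphism $B_kH\to X^\circ$. Let $P_k$ be the pullback of $P$. By
\emph{weights} we mean weights for the cocharacter $\lambda(z)=\diag(z,1)$ of $H$.

\begin{lemma}\label{L:even}
Let $K=\F_2(t)$. Then all weights of $H^*(P_K)$ are even.
\end{lemma}
\begin{proof}
Put $\Lambda=\F_2[t]$ and $\Lambda'=\Lambda[\epsilon]/(\epsilon^2)$. The triple
$(t,0,\diag(\epsilon,0))$ solves \eqref{E:equations} in
$\Z[t,\epsilon]/(\epsilon^2-2t\epsilon)$, which is reduced and flat over $\Z$.
Reducing modulo $2$ gives a point $s\in S(\Lambda')$. It is fixed by
$\lambda(\Gm)\times C$, so it defines a morphism
$B_{\Lambda'}(\Gm\times C)\to X$.

Fix an odd integer $n$, and let $Q$ be the summand of weight $n$ of the pullback
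of $P$. This is a complex of $\Lambda'[C]$-modules that is perfect over
$\Lambda'$. Put $Q_0=Q\otimes_{\Lambda'}\Lambda$. The exact sequence
$0\to\Lambda\xrightarrow{\epsilon}\Lambda'\to\Lambda\to0$ yields a connecting
morphism $\theta\colon Q_0\to Q_0[1]$. We view it as an element of degree $1$ of
\[
E=\Ext^*_{\Lambda[C]}(Q_0,Q_0)=H^*(C,Q_0^\vee\otimes_\Lambda Q_0).
\]
This is a graded algebra over $H^*(C,\Lambda)=\Lambda[u]$, where $u$ has degree
$1$. The cohomology of $C$ with coefficients in a finite $\Lambda[C]$-module is
finite over $\Lambda[u]$, because $u^2$ is the periodicity class. By d\'evissage,
$E$ is a finite $\Lambda[u]$-module. So $\theta$ is integral over $\Lambda[u]$.
Taking a homogeneous component of a monic equation, we get
\begin{equation}\label{E:integral}
\theta^m+a_1u\theta^{m-1}+\dots+a_mu^m=0,\qquad a_i\in\Lambda.
\end{equation}

We now compute $\theta$ after extending scalars from $\Lambda$ to $K$. Over
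$K'=K[\epsilon]/(\epsilon^2)$ we have $\gamma(s)=\lambda(1+\epsilon/t)$. So
$B_{K'}(\Gm\times C)\to X^\circ$ factors through $B_{K'}\Gm$, via the homomorphism
$(z,c)\mapsto z(1+\epsilon/t)^c$. It follows that $Q\otimes_\Lambda K$ is a perfect
complex over $K'$ on which the generator of $C$ acts by the scalar
$(1+\epsilon/t)^n=1+\epsilon/t$. Choose this complex to be minimal. It is then
$V\otimes_KK'$ with differential $\epsilon\delta$, where $V$ is the part of weight
$n$ of $H^*(P_K)$ and $\delta\in\End(V)$ has degree $1$. In particular, $\delta$ is
nilpotent.

The extension $0\to V\to V\otimes_KK'\to V\to0$ of complexes of $K[C]$-modules is
the Baer sum of two others. One has differential $\epsilon\delta$ and trivial
action, and the other has differential zero and action $1+\epsilon/t$. Hence the
image of $\theta$ in $\Ext^*_{K[C]}(V,V)=\End(V)\otimes_KK[u]$ is $\delta+u/t$.

Suppose that $V\neq0$. The commutative subalgebra $K[\delta]\otimes_KK[u]$ then has
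a homomorphism to $K$ with $\delta\mapsto0$ and $u\mapsto t$. It turns
\eqref{E:integral} into the relation $1+a_1t+\dots+a_mt^m=0$. This is impossible
in $\F_2[t]$, so $V=0$.
\end{proof}

\begin{proposition}\label{P:vanishing}
Let $F=\Q(t)$. If $\Supp(P)\subseteq Z$, then $P_F=0$.
\end{proposition}
\begin{proof}
The discrete valuation ring $O=\Z[t]_{(2)}$ has residue field $K$ and fraction
field $F$. The weight summands of $P_O$ are perfect complexes over $O$. By
Lemma~\ref{L:even} and Nakayama's lemma, those of odd weight vanish. So all
weights of $H^*(P_F)$ are even. The irreducible representation
$\mathrm{Sym}^a\otimes\det^b$ of $\mathrm{GL}_{2,F}$ has weights $b,b+1,\dots,b+a$.
Only those with $a=0$ can occur, and hence $\mathrm{SL}_2$ acts trivially on
$H^*(P_F)$.

Let $P'$ be the pullback of $P$ along the morphism
$[\A^2_F/\mathrm{SL}_2]\to X^\circ$ given by $w=0$. It is supported at the origin,
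where its fiber is $P_F$. Suppose that $P'\neq0$, and let $N=\cH^n(P')$ be its
highest non-zero cohomology sheaf. This is an equivariant module over
$B=F[v_1,v_2]$, killed by a power of $\mathfrak{m}=(v_1,v_2)$. We have
$N/\mathfrak{m}N=H^n(P_F)$, and $\Tor_1^B(N,F)$ is a quotient of $H^{n-1}(P_F)$. So
$\mathrm{SL}_2$ acts trivially on both.

Since $\mathrm{SL}_2$ is linearly reductive over $F$, a basis of $N/\mathfrak{m}N$
lifts to invariant elements of $N$. They give an equivariant surjection
$B^r\to N$, whose kernel $J$ lies in $\mathfrak{m}B^r$. As $N$ is torsion,
$J/\mathfrak{m}J=\Tor_1^B(N,F)$ is non-zero. By linear reductivity again, $J$
contains a non-zero invariant element. But $\mathfrak{m}$ contains no non-zero
$\mathrm{SL}_2$-invariant. Hence $P'=0$, and so $P_F=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:counterexample}]
Let $\zeta\in Z$ be the image of $B_FH\to X$. By Proposition~\ref{P:vanishing},
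every perfect complex in $\D_Z(X)$ belongs to the localizing tensor ideal
$\ker\zeta^*$. In particular, none has support $Z$. The object $e_Z\in\D_Z(X)$ has
support $Z$, so it does not belong to $\ker\zeta^*$. Thus perfect complexes do not
generate $\D_Z(X)$.
\end{proof}

\begin{thebibliography}{HNR19}

\bibitem[AJS04]{AJS04}
L.~Alonso Tarr\'{\i}o, A.~Jerem\'{\i}as L\'opez, and M.~J. Souto Salorio,
\emph{Bousfield localization on formal schemes}, J. Algebra \textbf{278} (2004),
585--610.

\bibitem[Ant14]{Ant14}
B.~Antieau, \emph{A local-global principle for the telescope conjecture}, Adv.
Math. \textbf{254} (2014), 280--299.

\bibitem[BF11]{BF11}
P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents and the telescope
conjecture}, Proc. Lond. Math. Soc. (3) \textbf{102} (2011), 1161--1185.

\bibitem[BR87]{BR87}
A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to
combinatorics and to representations of Lie superalgebras}, Adv. Math.
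\textbf{64} (1987), 118--175.

\bibitem[CS22]{CS22}
D.~Clausen and P.~Scholze, \emph{Condensed mathematics and complex geometry},
lecture notes, 2022.

\bibitem[DS13]{DS13}
I.~Dell'Ambrogio and G.~Stevenson, \emph{On the derived category of a graded
commutative Noetherian ring}, J. Algebra \textbf{373} (2013), 356--376.

\bibitem[HNR19]{HNR19}
J.~Hall, A.~Neeman, and D.~Rydh, \emph{One positive and two negative results for
derived categories of algebraic stacks}, J. Inst. Math. Jussieu \textbf{18}
(2019), 1087--1111.

\bibitem[Hop87]{Hop87}
M.~J. Hopkins, \emph{Global methods in homotopy theory}, Homotopy theory (Durham,
1985), London Math. Soc. Lecture Note Ser., vol. 117, 1987, pp.~73--96.

\bibitem[HPS97]{HPS97}
M.~Hovey, J.~H. Palmieri, and N.~P. Strickland, \emph{Axiomatic stable homotopy
theory}, Mem. Amer. Math. Soc. \textbf{128} (1997), no.~610.

\bibitem[HR17a]{HR17a}
J.~Hall and D.~Rydh, \emph{Perfect complexes on algebraic stacks}, Compos. Math.
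\textbf{153} (2017), 2318--2367.

\bibitem[HR17b]{HR17b}
J.~Hall and D.~Rydh, \emph{The telescope conjecture for algebraic stacks},
J. Topol. \textbf{10} (2017), 776--794, arXiv:1606.08413.

\bibitem[Kra00]{Kra00}
H.~Krause, \emph{Smashing subcategories and the telescope conjecture---an
algebraic approach}, Invent. Math. \textbf{139} (2000), 99--133.

\bibitem[Kra10]{Kra10}
H.~Krause, \emph{Localization theory for triangulated categories}, Triangulated
categories, London Math. Soc. Lecture Note Ser., vol. 375, 2010, pp.~161--235.

\bibitem[Lan26]{Lan26}
P.~Lank, \emph{Fppf descent and localizing subcategories for algebraic spaces},
2026, arXiv:2606.02377.

\bibitem[Lia26]{Lia26}
J.~Liang, \emph{Generalized telescope conjecture}, 2026, arXiv:2609.03375.

\bibitem[LMB]{LMB}
G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Ergeb. Math.
Grenzgeb. (3), vol.~39, Springer-Verlag, Berlin, 2000.

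\bibitem[LZ26]{LZ26}
J.~Liang and C.~Zou, \emph{Smashing, Balmer, Zariski spectra: an ideal approach},
2026, arXiv:2607.13329.

\bibitem[Nee92]{Nee92}
A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992),
519--532.

\bibitem[Nee96]{Nee96}
A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and
Brown representability}, J. Amer. Math. Soc. \textbf{9} (1996), 205--236.

\bibitem[Ram24]{Ram24}
M.~Ramzi, \emph{Locally rigid $\infty$-categories}, preprint, 2024.

\bibitem[Rav92]{Rav92}
D.~C. Ravenel, \emph{Nilpotence and periodicity in stable homotopy theory}, Ann.
of Math. Stud., vol. 128, Princeton Univ. Press, 1992.

\bibitem[Ryd23]{Ryd23}
D.~Rydh, \emph{Absolute noetherian approximation of algebraic stacks}, 2023,
arXiv:2311.09208.

\bibitem[San25]{San25}
B.~Sanders, \emph{The tensor triangular geometry of fully faithful functors},
2025, arXiv:2508.02105.

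\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem[Ste25]{Ste25}
G.~Stefanich, \emph{Dualizability of derived categories of algebraic stacks},
2025, arXiv:2509.14231.

\bibitem[Tho97]{Tho97}
R.~W. Thomason, \emph{The classification of triangulated subcategories},
Compositio Math. \textbf{105} (1997), 1--27.

\end{thebibliography}
\end{document}
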